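# The order of vanishing for parabolic equations: optimal exponents and singular coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camliyurt and Kukavica bounded the order of vanishing of periodic solutions of $\partial_tu-\Delta u=w\cdot\nabla u+vu$ by $C(\|v\|_\infty^{2/3}+\|w\|_\infty^2)$. They asked whether $C(\|v\|_\infty^{1/2}+\|w\|_\infty)$ suffices. We settle this question for real solutions in every dimension. In dimension one the answer is yes, even for the sum of the orders of all zeros. In higher dimensions the answer is no, and both original exponents are attained. We also extend their theorem to singular coefficients, improving the exponents and ranges of Kukavica and Le.

## 1. Known results and new results

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $P=\partial_t-\Delta$ and $L=P-w\cdot\nabla-v$. We consider nontrivial weak solutions $u\in C_tL^2_x\cap L^2_tH^1_x$ of
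$$Lu=0\ \text{ on }\mathbb T^n\times[-T,0],\qquad \|\nabla u(t)\|_2^2\le q_0\|u(t)\|_2^2\ \text{ for a.e. }t.\tag{1}$$
Let $\operatorname{ord}_{x_0}u$ be the supremum of those $d$ for which $\|u\|_{L^2(B_\rho(x_0)\times(-\rho^2,0))}=O(\rho^{d+(n+2)/2})$ as $\rho\to0$. Up to a time translation, this is the setting of [CK].

### Previous results

The literature other than [CK] is quoted from memory.

* For $|v|\le M_0$ and $|w|\le M_1$, Camliyurt and Kukavica [CK] proved
$$\operatorname{ord}_{x_0}u\le C(n,T,q_0)\,(1+M_0^{2/3}+M_1^2).\tag{2}$$
They state the bound $C(M_0^{1/2}+M_1)$ as an open problem. I know of no later improvement of (2) for bounded coefficients.
* Kukavica and Le [KL] allowed $v\in L^\infty_tL^p_x$ and $w\in L^\infty_tL^r_x$, with $p>2n/3$ and $r>2n$. Their exponents are $2/(3-2n/p)$ and $2/(1-2n/r)$.
* Zhu [Z] and Arya and Banerjee [AB] obtained square-root bounds, but in norms that involve derivatives of $v$.
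* The classical examples with exponent $2/3$ are complex or vector valued [M, DZZ]. For real stationary solutions in the plane with $w=0$, the exponent is $1/2$ up to a logarithm [LMNN].

### New results

**Theorem A (all dimensions).** Let $\max(1,n/2)<p\le\infty$ and $\max(2,3n/2)<r\le\infty$, and put
$$\alpha=\frac{2}{3-\frac{3n}{2p}},\qquad \beta=\frac{2}{1-\frac{3n}{2r}}.$$
If $\|v\|_{L^\infty_tL^p_x}\le M_0$ and $\|w\|_{L^\infty_tL^r_x}\le M_1$, then every real or complex solution of (1) satisfies
$$\operatorname{ord}_{x_0}u\le C(n,p,r)\,\big(1+T^{-1}+q_0^{1/2}+M_0^\alpha+M_1^\beta\big).$$

The case $p=r=\infty$ contains (2). For finite $p,r$, both exponents are strictly smaller than those of [KL]. For $n\ge2$ both ranges are larger, and the range of $p$ is the entire subcritical range.

**Theorem B (the conjectured bound holds for $n=1$).** Let $n=1$, and let $u,v,w$ be real with $|v|\le M_0$ and $|w|\le M_1$. If $u$ solves (1), then
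$$\sum_{x\in\mathbb T}\operatorname{ord}_xu\le C(T)\,\big(1+q_0^{1/2}+M_0^{1/2}+M_1\big).$$
The power $M_0^{1/2}$ is optimal, even for the order at a single point.

**Theorem C (it fails for $n\ge2$).** There are absolute constants $q_0,c>0$ with the following property. For all $n\ge2$, all $T>0$ and all large $\lambda$, there are real smooth $u,v,w$ satisfying (1), of each of the following types:

1. $w=0$, $|v|\le\lambda$, and $\operatorname{ord}_0u\ge c\lambda^{2/3}$;
2. $v=0$, $|w|\le\lambda$, and $\operatorname{ord}_0u\ge c\lambda^{2}$.

Thus the exponents in (2) can be lowered exactly when $n=1$. I do not claim optimality in Theorem A for finite $p,r$, or for the term $M_1$ in Theorem B.

**Credit for ideas.** Section 2 builds on the Hermite approach to Carleman estimates [EV, KT]. The time shift in Lemma 3 comes from [EFV]. Following nodal domains backward in time is classical Sturm theory (Nickel, Matano, Angenent). Passing repeatedly to higher modes goes back to Pliś, Miller and Meshkov, and real constructions of that kind on a cylinder appear in [FK].

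## 2. A Gaussian lower bound and the proof of Theorem A

On $L^2(\mathbb R^n)$, let $D=\nabla+y/4$ and $H=D^*D=-\Delta+|y|^2/16-n/4$. We use three standard facts:

* The spectrum of $H$ is $\frac12\mathbb N_0$.
* Each $D_i$ lowers eigenvalues by $\frac12$.
* By Mehler's formula, $\|e^{i\theta H}\|_{L^1\to L^\infty}\le C|\sin(\theta/2)|^{-n/2}$.

Unlabelled norms are $L^2$ norms or operator norms on $L^2$.

**Lemma 1.** Let $\kappa\in\mathbb R$, $W\ge1$ and $\Lambda=|H-\kappa|+W$. With $C=C(n,\rho)$,
$$\|V\Lambda^{-1/2}\|\le C\|V\|_\rho W^{\frac n{2\rho}-\frac12}\qquad(\rho>\max(2,n)),\tag{3}$$
$$\|\Lambda^{-1/2}V\Lambda^{-1/2}\|\le C\|V\|_\rho W^{\frac n{2\rho}-1}\qquad(\rho>\max(1,n/2)).\tag{4}$$

*Proof.* For (3) we may assume that $V\ge0$ is bounded. Interpolation and Hölder's inequality give $\|Ve^{i\theta H}V\|\le C\|V\|_\rho^2|\sin(\theta/2)|^{-n/\rho}$. Integrating against $(2A)^{-1}e^{-A|\theta|-i\kappa\theta}$ gives
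$$\|V((H-\kappa)^2+A^2)^{-1}V\|\le C\|V\|_\rho^2A^{n/\rho-2}\qquad(A\ge1).$$
Since $\Lambda^{-1}\le\int_W^\infty((H-\kappa)^2+A^2)^{-1}dA$, we get $\|V\Lambda^{-1}V\|\le C\|V\|_\rho^2W^{n/\rho-1}$. This is (3). Applying (3) twice to $|V|^{1/2}$ gives (4). ∎

For $s>0$ write
$$[z]_s^2=s^{-n/2}\int_{\mathbb R^n}|z(x,-s)|^2e^{-|x|^2/4s}\,dx.$$

**Proposition 2.** For each $K\ge1$ there are $B=B(K)$ and $\eta=\eta(K,n,p,r)>0$ with the following property. Let $N\ge1$ and $0<s_1\le1/(8N)$, and suppose
$$\|v\|_{L^\infty_tL^p(\mathbb R^n)}\le\eta N^{1/\alpha},\qquad\|w\|_{L^\infty_tL^r(\mathbb R^n)}\le\eta N^{1/\beta}.$$
Let $z\in C_tL^2_x\cap L^2_tH^1_x$ solve $Lz=F\in L^2$ on $\mathbb R^n\times[-1/N,-s_1]$. Assume that

* (a) $[z]_s\le e^{KN}$ for $Ns\in[\frac12,1]$;
* (b) $[z]_s\ge e^{-KN}$ for $Ns\in[\frac18,\frac14]$;
* (c) $[F]_s\le e^{-B/s}$ for a.e. $s$.

Then $[z]_{s_1}\ge(Ns_1)^{BN}$.

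*Proof.* Let $B\ge2$, and choose $\gamma\in[BN-1,BN]\cap(\frac14+\frac12\mathbb Z)$. Put $s=e^{-\tau}/N$ for $0\le\tau\le\tau_1$, where $\tau_1$ corresponds to $s_1$. Define
$$\xi=Ne^{-\tau/3},\qquad\phi=\gamma\tau+3\xi,\qquad W=1+\sqrt\xi,\qquad\Lambda=|H-\phi'|+W.$$
Note that $\phi'=\gamma-\xi$. Take a cutoff $\zeta(t)\in[0,1]$ with $\zeta(-1/N)=0$, $\zeta=1$ for $t\ge-1/(2N)$, and $|\zeta'|\le4N$. The function
$$f(y,\tau)=e^{\phi-|y|^2/8}(\zeta z)(\sqrt s\,y,-s)$$
vanishes at $\tau=0$ and satisfies
$$f'+(H-\phi')f=g:=svf+\sqrt s\,w\cdot Df+g_0,\qquad\|g_0\|=e^\phi s\,[\zeta F+\zeta'z]_s.$$
Here $v,w$ are evaluated at $(\sqrt s\,y,-s)$.

*Step 1: the free estimate.* Let $\hat f,\hat g$ be the coefficients of $f,g$ along a Hermite function with eigenvalue $\lambda$. Then $\hat f'+m\hat f=\hat g$, where $m=\lambda-\gamma+\xi$ is decreasing in $\tau$. Integrate the equation for $|\hat f|^2$ forward from $0$ where $m\ge0$, and backward from $\tau_1$ where $m\le0$. This gives
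$$\sup|\hat f|^2+\int|m||\hat f|^2\le C|\hat f(\tau_1)|^2+C\int|\hat f||\hat g|.\tag{5}$$

Let $X=\{\tau:|m|<W/20\}$. Since $|\lambda-\gamma|\ge\frac14$, on $X$ we have $\xi>\frac18$. Hence $W\le4\sqrt\xi$ and $|m|\le\sqrt\xi/5$ there. Any two values of $\sqrt\xi$ on $X$ therefore differ by at most $\frac15$. Also $W\,d\tau\le24\,|d\sqrt\xi|$ on $X$, so $\int_XW\le5$.

Consequently we may add $\int W|\hat f|^2$ to the left side of (5). Applying Young's inequality and summing over the Hermite basis, we obtain
$$\int\|\Lambda^{1/2}f\|^2\le C\|f(\tau_1)\|^2+C\int\|\Lambda^{-1/2}g\|^2,\tag{6}$$
with $C$ absolute. The left side is finite because $z\in L^2_tH^1_x$.

*Step 2: absorption.* We have $W\ge N^{1/2}e^{-\tau/6}$, so $s/W\le N^{-3/2}$. By (4) and scaling,
$$\|\Lambda^{-1/2}sv\Lambda^{-1/2}\|\le C\eta N^{1/\alpha}(s/W)^{1-\frac n{2p}}\le C\eta.$$

For the drift, let $\Pi=\mathbf 1_{H\le2BN}$. Since $D^*D=H$, $\phi'\le BN$, and $D_i$ shifts eigenvalues by $\frac12$,
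$$\|D_i(1-\Pi)\Lambda^{-1/2}\|\le\sqrt2,\qquad\|\Lambda^{1/2}D_i\Pi\Lambda^{-1/2}\|\le C\sqrt{BN}.$$
Combine the first bound with the adjoint of (3), and the second with (4). As $W\le2N$,
$$\|\Lambda^{-1/2}\sqrt s\,w\cdot D\Lambda^{-1/2}\|\le C\eta N^{1/\beta}s^{\frac12-\frac n{2r}}\sqrt{BN}\,W^{\frac n{2r}-1}\le C\eta\sqrt B.$$
The last step uses $s^{\frac12-\frac n{2r}}\le N^{\frac n{2r}-\frac12}e^{-\tau/6}$ and $W^{\frac n{2r}-1}\le N^{\frac n{4r}-\frac12}e^{\tau/6}$.

If $\eta$ is small in terms of $B,n,p,r$, both terms can be absorbed in (6). Since $\Lambda\ge1$, this gives
$$\int\|f\|^2\le C\|f(\tau_1)\|^2+C\int\|g_0\|^2$$
with $C$ absolute.

*Step 3: conclusion.* We have $(Ns)^{-\gamma}\le e^\phi\le e^{3N}(Ns)^{-\gamma}$ and $(Ns)^{-\gamma}\le e^{B/s}$. Hence (a), (b) and (c) yield
$$16^\gamma e^{-2KN}\le Ce^{6N}\Big((Ns_1)^{-2\gamma}[z]_{s_1}^2+4^\gamma e^{2KN}+1\Big).$$
For $B=B(K)$ large, this forces $[z]_{s_1}\ge(Ns_1)^\gamma\ge(Ns_1)^{BN}$. ∎

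**Proof of Theorem A.** Take $x_0=0$ and put $N_0=1+T^{-1}+q_0^{1/2}+M_0^\alpha+M_1^\beta$. Then $\|u\|_{H^1}\le N_0\|u\|$, $M_0\le N_0^{2-n/p}$ and $M_1\le N_0^{1-n/r}$. The Hölder and Gagliardo–Nirenberg inequalities on $\mathbb T^n$ give
$$\int|v||u|^2\le CN_0^2\|u\|^2,\qquad\|wu\|+\|\nabla u\|\le CN_0\|u\|.\tag{7}$$
Thus $|\frac d{dt}\|u\|^2|\le CN_0^2\|u\|^2$, and we may normalize $\|u(0)\|=1$. For every $N\ge N_0$, we then have $e^{-CN}\le\|u(t)\|\le e^{CN}$ on $[-1/N,0]$.

Lift $u$ to $\mathbb R^n$. Let $z=\chi u$, where $\chi$ is a standard cutoff equal to $1$ on $B_R$ and supported in $B_{R+1}$, with $R\ge\pi\sqrt n$. Then (a) and (b) hold with $K=K(n,p,r)$ independent of $R$ and $N$. This fixes $B$ and $\eta$.

The function $F=-2\nabla\chi\cdot\nabla u-u\Delta\chi-uw\cdot\nabla\chi$ vanishes on $B_R$. By (7),
$$[F]_s\le CR^{n/2}Ne^{CN}s^{-n/4}e^{-R^2/8s}.$$
Since $1\le N\le1/s$, condition (c) holds for a large $R=R(n,p,r)$.

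Replace $v,w$ by zero outside $B_{R+1}$. Choose $N=C'N_0$, with $C'=C'(n,p,r)$ so large that the coefficient hypotheses hold. Proposition 2 gives $[z]_s\ge(Ns)^{BN}$ for all small $s$.

Now let $d<\operatorname{ord}_0u$. Integrate the square of this lower bound over $[s,2s]$, and split space at $|x|=s^{1/2-\varepsilon}$. The outer part is smaller than every power of $s$, so
$$s^{2BN+1}=O\big(s^{-n/2+(1-2\varepsilon)(d+(n+2)/2)}\big)\qquad(s\to0).$$
Comparing exponents and letting $\varepsilon\to0$ gives $d\le2BN$. ∎

## 3. Proof of Theorem B

Many sign changes force one nodal domain to be thin, and $u$ becomes extremely small on it. Cutting the circle along this domain produces an almost compactly supported solution on the line. The next lemma limits how closely a solution can approach compact support.

Throughout this section $n=1$, all functions are real, $|v|\le M_0$ and $|w|\le M_1$.

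**Lemma 3.** There is an absolute constant $C_*$ with the following property. Let $N\ge C_*(1+M_0^{2/3}+M_1^2)$, and let $LU=0$ on $\mathbb R\times[-1/N,0]$. If $\|U(t)\|\le e^{3N}$ for all $t$ and $\|U(0)\|_{L^2(1,8)}\ge\frac12$, then
$$\|U(0)\|_{L^2(-1,1)}\ge e^{-C_*N}.$$

*Proof.* With $\psi=e^{-N|x|}$, the energy estimate gives $\frac d{dt}\|\psi U\|^2\le8N^2\|\psi U\|^2$. Hence $\|\psi U(t)\|\ge\frac12e^{-12N}$ for all $t$. The region $|x|>17$ contributes at most $e^{-14N}$, so $\|U(t)\|_{L^2(-17,17)}\ge\frac14e^{-12N}$.

Let $s_1=\theta/N$ with $\theta\le\frac18$, and put $z(x,t)=U(x,t+s_1)$. Proposition 2 applies with $p=r=\infty$, $F=0$, and an absolute $K$ independent of $\theta$. It gives
$$\theta^{BN}\le[z]_{s_1}\le(N/\theta)^{1/4}\big(\|U(0)\|_{L^2(-1,1)}+e^{3N-N/(8\theta)}\big).$$
For a small absolute $\theta$, the last term contributes at most half of the left side. The conclusion follows. ∎

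**Proposition 4.** Let $u\in W^{2,1}_2$ be continuous and satisfy (1) on $\mathbb T\times[-S,0]$. Put $E=q_0+M_0+M_1^2$. If $u(\cdot,0)$ takes alternating signs at $2m$ cyclically ordered points, then $m^2\le C(S)(1+E)$.

*Proof.* Normalize $\|u(0)\|_{L^2(\mathbb T)}=1$. The energy identity gives $\|u(t)\|_{L^2(\mathbb T)}\le e^{2E|t|}$. Fix $N=C(1+S^{-1}+E)$, with $C$ so large that Lemma 3 applies, $N\ge2/S$ and $N\ge E$.

Lift $u$ to the strip $\mathbb R\times[-S,0]$. Label the points increasingly as $x_j$, $j\in\mathbb Z$, with $x_{j+2m}=x_j+2\pi$ and $(-1)^ju(x_j,0)>0$. Let $D_j$ be the component of $\{u\ne0\}$ in the closed strip that contains $(x_j,0)$.

*Step 1: the nodal domains.* We claim that $u_j=|u|\mathbf 1_{D_j}$ lies in $H^1_{\rm loc}$ and satisfies $Lu_j\le0$ weakly. Suppose $u>0$ on $D_j$. Take a smooth convex $\Phi$ with $\Phi=0$ on $(-\infty,\varepsilon]$ and $\Phi'=1$ on $[2\varepsilon,\infty)$. Locally, $\Phi(u)\mathbf 1_{D_j}$ equals either $0$ or $\Phi(u)$, and
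$$L\Phi(u)=-\Phi''(u)u_x^2+v\,(u\Phi'(u)-\Phi(u))\le2\varepsilon M_0.$$
Letting $\varepsilon\to0$ proves the claim.

Each $D_j$ meets $\{t=-S\}$. Otherwise the energy estimate for $u_j$, with weight $e^{-|x|}$, would give $u_j\equiv0$. So $D_j$ contains a simple polygonal arc $\Gamma_j$ from $(x_j,0)$ to the bottom of the strip, meeting the boundary only at its endpoints.

Each such arc separates the strip. If $i<j$ have the same parity, then $\Gamma_{i+1}$ separates $(x_i,0)$ from $(x_j,0)$, and $u$ has the opposite sign on it. Hence the $D_j$ are pairwise disjoint. Each is bounded, since it lies between $\Gamma_{j-1}$ and $\Gamma_{j+1}$. As $D_{j+2m}=D_j+(2\pi,0)$, the measures $\ell_j(t)$ of the time slices of $D_j$ satisfy
$$\sum_{j=1}^{2m}\ell_j(t)\le2\pi.$$

*Step 2: a domain on which $u$ is small.* Choose an even $j$ for which the average of $\ell_j$ over $[-S,-1/N]$ is at most $2\pi/m$. The energy and Poincaré inequalities give
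$$\tfrac d{dt}\|u_j\|^2\le-\|\partial_xu_j\|^2+2E\|u_j\|^2\le(2E-\pi^2\ell_j^{-2})\|u_j\|^2.$$
By Jensen's inequality, $\int_{-S}^{-1/N}\pi^2\ell_j^{-2}\,dt\ge Sm^2/8$. Also $\|u_j(-S)\|\le e^{2ES}$, because the periodic translates of $D_j$ are disjoint. Therefore
$$\|u_j(-1/N)\|\le e^{3ES-Sm^2/16}.\tag{8}$$

*Step 3: cutting the circle.* Translate so that $x_j=1$. Let $\Omega$ be the part of the strip strictly between $\Gamma_j$ and $\Gamma_j+(2\pi,0)$. Put $\mathcal D=D_j\cup D_{j+2m}$ and
$$u^-=u\mathbf 1_{\Omega\setminus\mathcal D},\qquad u^+=u\mathbf 1_{\Omega\cup\mathcal D}.$$
These functions have bounded support, and $u^-\le u\mathbf 1_\Omega\le u^+$.

In $\Omega$ we have $u^-=u-u\mathbf 1_{\mathcal D}$. Near every other point, including points of the two arcs, $u^-=0$. Hence $Lu^-\ge0$. Near $\overline\Omega$ we have $u^+=u$, and outside $\overline\Omega$ we have $u^+=u\mathbf 1_{\mathcal D}$. Hence $Lu^+\le0$.

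Let $U^\pm$ solve $LU^\pm=0$ on $\mathbb R\times[-1/N,0]$ with initial data $u^\pm(-1/N)$. The weak comparison principle gives
$$U^-\le u^-\le u\mathbf 1_\Omega\le u^+\le U^+.$$
The solution $U^+-U^-$ has initial data $u_j+u_{j+2m}$. By (8) and the energy estimate,
$$\big\|U^-(0)-u(0)\mathbf 1_{(1,1+2\pi)}\big\|\le\|(U^+-U^-)(0)\|\le\delta:=2e^{4ES-Sm^2/16}.$$
The periodic translates of $\Omega$ are disjoint, so also $\|U^-(t)\|\le e^{3E/N}\le e^{3N}$.

If $\delta\le\frac12$, Lemma 3 applied to $U^-$ gives $\delta\ge e^{-C_*N}$. So in all cases $Sm^2\le C(ES+N)$. ∎

**Proof of the bound in Theorem B.** We use the theorem of Alessandrini and Vessella [AV], which is also used in [CK, §5]:

> If $v,w$ are bounded and a solution of $Lu=0$ does not vanish to infinite order at $(x_0,0)$, then $u(x_0+x,t)=Q(x,t)+o((|x|^2+|t|)^{d/2})$. Here $Q$ is a nonzero caloric polynomial, parabolically homogeneous of degree $d=\operatorname{ord}_{x_0}u$.

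We may continue $u$ past $t=0$ by the heat flow, and all orders are finite by Theorem A. For $n=1$ and $t<0$, $Q$ is a multiple of
$$Q_d(x,t)=|t|^{d/2}H_d\big(x/(2\sqrt{|t|})\big),$$
where the Hermite polynomial $H_d$ has $d$ simple real zeros.

Take finitely many zeros of $u(\cdot,0)$, with orders $d_i$. For small $s>0$, the function $u(\cdot,-s)$ has at least $d_i$ sign changes near the $i$th zero. It therefore alternates in sign at $2m\ge\sum d_i$ points. By interior regularity, Proposition 4 applies on $[-s-T/2,-s]$. This proves the bound. ∎

**Optimality of $M_0^{1/2}$.** Let $d$ be even. The zeros of $H_d$ have modulus at most $\sqrt{2d+1}$, so $Q_d=\prod_{i=1}^{d/2}(x^2+c_it)$ with $0<c_i\le12d$.

Fix a smooth nondecreasing $b_0$ with $b_0(s)=s$ for $s\ge-1$ and $b_0=-2$ for $s\le-3$. For $t\le0$ put
$$b(t)=\frac{b_0(100dt)}{100d},\qquad\sigma=\frac{1-b'}{8b},\qquad Y=e^{\sigma x^2-C'd}\,Q_d(x,b(t)).$$
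Here $\sigma=0$ near $t=0$, $\sigma=O(d)$ and $\sigma'=O(d^2)$. Choose the absolute constant $C'$ so that $|Y|,|Y_x|\le1$ for $|x|\le\frac32$. Euler's identity $x\partial_xQ_d+2t\partial_tQ_d=dQ_d$ gives
$$PY=(\sigma'x^2-2\sigma-4\sigma^2x^2-4\sigma d)\,Y.$$
On $1\le|x|\le\frac32$ we have $Y>0$. There $\log Y$ and its first two $x$-derivatives are $O(d)$, and its $t$-derivative is $O(d^2)$.

Take a cutoff $\chi$ equal to $1$ on $[-1,1]$ and supported in $(-\frac32,\frac32)$. Let $\tilde Y$ equal $Y$ for $|x|\le1$, $Y^\chi$ for $1\le|x|\le\frac32$, and $1$ elsewhere on $[-\pi,\pi]$. Then
$$u=d^{-2}\tilde Y+\min(\cos x,0)^2$$
satisfies $|Pu|\le Cd^2|u|$, $|u_x|\le C$, $\|u(t)\|\ge c$ and $\operatorname{ord}_0u=d$. ∎

## 4. Proof of Theorem C

It suffices to treat $n=2$, since we can add dummy variables. Identify $\mathbb T$ with $[-\pi,\pi]$.

The solution will be the sum of a nonnegative background and a small wave. The background keeps the Dirichlet quotient bounded and is negligible near $x_1=0$. The wave alternates between the two coordinate directions while its frequency increases. At the end we insert tiny low modes that cancel a long Taylor expansion at the origin.

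### 4.1 Switching one caloric function to another

For even $k\geq 2$, let $\Sigma_k=\{y\in\mathbb T:\sin(k|y|)\le-\frac12\}$. On this set, $\operatorname{sgn}(y)\,\partial_y\cos ky\ge k/2$.

**Lemma 5.** For $0<\mu\le k^2$ there is a real $\Theta\in C^\infty(\mathbb T\times\mathbb R)$ with $\Theta=0$ for $t\le0$ and $\Theta=1$ for $t\ge1/\mu$, such that $P\Theta=0$ for $y\notin\Sigma_k$, and
$$|\Theta|\le C,\qquad|\partial_y^l\partial_t^{l'}\Theta|\le C_{l,l'}\,\mu k^{l+2l'-2}\quad(l+l'\ge1).$$

*Proof.* Fix a Gevrey function $\omega$ with $\omega=0$ on $(-\infty,0]$, $\omega=1$ on $[1,\infty)$, and $|\omega^{(m)}|\le C^{m+1}(m!)^{3/2}$. Tychonoff's series
$$\vartheta(y,t)=\sum_{m\ge0}\mu^m\omega^{(m)}(\mu t)\frac{y^{2m}}{(2m)!}$$
is smooth, caloric and even in $y$. Termwise differentiation shows that, for $|y|\le2\pi/k$ and all $l,l'\ge0$,
$$\big|\partial_y^l\partial_t^{l'}\big(\vartheta-\omega(\mu t)\big)\big|\le C_{l,l'}\,\mu k^{l+2l'-2}.$$
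Choose a smooth $\chi$ supported in $[-\frac{5\pi}6,\frac{11\pi}6]$, equal to $1$ on $[-\frac\pi6,\frac{7\pi}6]$, with $\sum_m\chi(\cdot-2\pi m)=1$. Set
$$\Theta(y,t)=\sum_{m\in\mathbb Z}\chi(k|y|-2\pi m)\,\vartheta(|y|-2\pi m/k,\,t).$$
Off $\Sigma_k$, only one term is present and its cutoff equals $1$. Smoothness at $0$ and $\pm\pi$ follows because $\vartheta$ is even and $k$ is even. The estimates follow from those for $\vartheta-\omega(\mu t)$. ∎

**Lemma 6.** Let $\{i,i'\}=\{1,2\}$ and $I=[t',t'+1/\mu]$, and let $a(t)$ be a positive multiple of $e^{-k^2t}$. Let $h(x_1,t)\ge0$, $f(x_i,t)$, $g_0(x_{i'},t)$ and $g_1(x_{i'},t)$ be real, smooth and caloric. Assume that their spatial derivatives of orders $0\le l\le3$ satisfy
$$|\partial^lf|+|\partial^lg_0|+|\partial^lg_1|\le Kk^la,\qquad|\partial^lh|\le Kk^l(h+a).$$
Assume also that
$$x_1\partial_1h\ge0,\qquad\operatorname{sgn}(x_i)\,\partial_if\ge ka/4\ \text{ for }x_i\in\Sigma_k.$$
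If $\mu/k^2$ is small in terms of $K$, there are real smooth $U,u,v,w$ on $\mathbb T^2\times I$ with
$$PU=w\cdot\nabla U,\quad|w|\le C\mu/k,\qquad Pu=vu,\quad|v|\le C\mu.$$
Both $U$ and $u$ agree to infinite order with $h+f+g_0$ at the start of $I$, and with $h+f+g_1$ at its end. The coefficients vanish to infinite order at both ends. Moreover $|u-h|+k^{-1}|\nabla(u-h)|\le Ca$, and the same holds for $U$. Here $C=C(K)$.

*Proof.* With $\Theta=\Theta(x_i,t-t')$, put
$$U=h+f+(1-\Theta)g_0+\Theta g_1.$$
The functions $\Theta$ and $g_0,g_1$ depend on different space variables, so $PU=(g_1-g_0)P\Theta$. This is $O(\mu a)$ and is supported in $\{x_i\in\Sigma_k\}$. On that set,
$$\operatorname{sgn}(x_i)\,\partial_iU\ge ka/4-C\mu a/k\ge ka/8.\tag{9}$$
Thus $w=(PU)\nabla U/|\nabla U|^2$, extended by zero, has the required properties.

To obtain a potential, we cancel $PU$ on the zero set of $U$. Take a cutoff $\zeta$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
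$$G=\zeta(U/a)\,\frac{PU}{2|\nabla U|^2},\qquad u=U+GU^2.$$
By (9), $G$ is smooth when extended by zero. A direct calculation gives
$$Pu=\big(1-\zeta(U/a)\big)PU+U\big(U\,PG+2G\,PU-4\nabla G\cdot\nabla U\big).\tag{10}$$

On the support of $G$ we have $|U|\le2a$, hence $h\le Ca$. Count a time derivative as two space derivatives. On that support, derivatives of $U$ of order $l\le3$ are $O(k^la)$. Derivatives of $PU$ of order $l\le2$ are $O(\mu k^la)$. By (9), derivatives of $G$ of order $l\le2$ are therefore $O(\mu k^{l-2}/a)$.

It follows that $|GU|\le C\mu/k^2\le\frac12$, and that the last bracket in (10) is $O(\mu)$. The first term in (10) is $O(\mu a)$ and is supported where $|U|\ge a$. Dividing (10) by $u=U(1+GU)$ thus defines a smooth $v$ with $|v|\le C\mu$. The remaining assertions follow from the formulas for $U$ and $G$. ∎

### 4.2 Frequencies and amplitudes

Let $j_0$ be a large absolute power of $2$. Let $J\ge4j_0$ be any power of $2$, and put $M=j_0J$. **Below, the constants $c,C,C_0,C_1$ do not depend on $j_0$ or $J$.**

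For $j\ge j_0/2$ define
$$m_j=\min(j^2,M),\qquad k_j=2jm_j,\qquad\mu_j=jm_j^2,\qquad t_{j+1}=t_j+2/\mu_j,$$
with $t_{j_0}=0$. Since $1\le k_{j+1}/k_j\le(1+1/j)^3$, we have
$$\frac{\mu_j}{k_j^2}=\frac1{4j},\qquad0\le k_{j+1}^2-k_j^2\le C\mu_j,\qquad\frac1{16m_j^2}\le t_{2j}-t_j\le\frac2{m_j^2}.\tag{11}$$

For $j\ge j_0$ define
$$a_{j_0}(t)=e^{-j_0^2-k_{j_0}^2t},\qquad A_j=a_j(t_j),\qquad a_{j+1}(t)=A_je^{-k_{j+1}^2(t-t_j)}.$$
Then $8j\le\log(A_j/A_{j+1})\le Cj$. Consequently
$$e^{-C_0j^2}\le A_j\le e^{-j^2},\qquad A_{j+1}\le a_{j+1}\le a_j\le Ca_{j+1}\ \text{ on }[t_j,t_{j+1}].\tag{12}$$
Let $f_j=a_j(t)\cos(k_jx_1)$ for even $j$, and $f_j=a_j(t)\cos(k_jx_2)$ for odd $j$. Each $f_j$ is caloric.

### 4.3 The background

Let $\nu$ run over the powers of $2$ in $[j_0,J]$, and put $\varepsilon_\nu=e^{-9C_0\nu^2}$. By (12), $\varepsilon_\nu\le A_{2\nu+1}$. Define
$$\rho_{j_0}=\pi/2,\qquad\rho_{2\nu}=\rho_\nu-C_1\nu/m_\nu,$$
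with $C_1$ chosen below. Since $\sum_\nu\nu/m_\nu\le4/j_0$, all $\rho_\nu$ are at least $1$ when $j_0$ is large.

Let $b\le Cj_0^2$ be the least integer with $2^{-b}\le\varepsilon_{j_0}/2$. Define caloric functions $h_\nu(x_1,t)$, for $t\ge t_{\nu/2}$, by the initial data
$$h_{j_0}(\cdot,t_{j_0/2})=\sin^{2b}(x_1/2),\qquad h_{2\nu}(\cdot,t_\nu)=h_\nu(\cdot,t_\nu)\mathbf 1_{\{|x_1|\ge\rho_{2\nu}\}}.$$
Each $h_\nu$ takes values in $[0,1]$, is even, and is nondecreasing in $|x_1|$. Indeed, both the truncation and the heat flow on $\mathbb T$ preserve these properties. The function $h_{j_0}$ is a trigonometric polynomial, so it extends calorically to all times.

Let $\mathcal G_s$ be the heat kernel on $\mathbb R$. It satisfies $\int_{|y|>\rho}\mathcal G_s\le e^{-\rho^2/4s}$. Initially, $h_\nu\le\varepsilon_\nu/2$ on $|x_1|<\rho_\nu$. By (11), for $|x_1|<\rho_{2\nu}$,
$$h_\nu(x_1,t_\nu)\le\varepsilon_\nu/2+e^{-cC_1^2\nu^2}\le\varepsilon_\nu,$$
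once $C_1$ is a large absolute constant. Hence $0\le h_\nu-h_{2\nu}\le\varepsilon_\nu$ at time $t_\nu$. Heat smoothing then gives
$$|\partial^l(h_\nu-h_{2\nu})|\le Cm_\nu^l\varepsilon_\nu\qquad(t\ge t_{2\nu},\ l\le3).\tag{13}$$

We also have
$$|\partial^lh_\nu|\le Ck_\nu^l(h_\nu+\varepsilon_\nu)\qquad(t\ge t_\nu,\ l\le3).\tag{14}$$
To see this, put $s=t-t_{\nu/2}\ge cm_\nu^{-2}$ and use $|\partial^l\mathcal G_s(y)|\le Cs^{-l/2}(1+|y|/\sqrt s)^l\mathcal G_s(y)$. Split the convolution at $|y|=C\nu\sqrt s$, with $C$ large. The inner part is at most $Cs^{-l/2}\nu^lh_\nu$, and the outer part is at most $Cs^{-l/2}\varepsilon_\nu$.

### 4.4 The low modes

Put $t^*=t_{J+1}+M^{-2}$ and $d=J^2/j_0$. Since $m_{J/2}=M$, we have $t^*-t_{J/2}\le4M^{-2}$ and $t^*-t_J\le2M^{-2}$.

The functions $\psi_1=h_J(\cdot,t^*)$ and $\psi_2=f_{J+1}(\cdot,t^*)$ are even and entire. We claim that
$$|\psi_i(y)|\le A_{J+1}e^{-2J^2}\qquad(y\in\mathbb C,\ |y|\le1/j_0).\tag{15}$$

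The initial datum of $h_J$ vanishes on $(-1,1)$. So for $|y|\le\frac14$ and $s=t^*-t_{J/2}$,
$$|\psi_1(y)|\le e^{(1/16-9/16)/(4s)}\le e^{-j_0^2J^2/32}.$$
By (12), this gives (15) for $\psi_1$ when $j_0$ is large. For $\psi_2$, we have $k_{J+1}=2(J+1)M$, and hence
$$|\psi_2(y)|\le A_{J+1}e^{-4(J+1)^2+2J(J+1)}.$$
This proves (15).

The even function $\psi_i(2\arcsin z)$ obeys the bound (15) on $|z|\le1/(4j_0)$. Truncate its Taylor series at degree $2d-2$ and substitute $z=\sin(y/2)$. The result is a real cosine polynomial $R_i^*$ of degree less than $d$. By construction and Cauchy's estimates,
$$\psi_i-R_i^*=O(y^{2d}),\qquad\sup_{\mathbb R}|R_i^*|\le(4j_0)^{2d}e^{-2J^2}A_{J+1}.\tag{16}$$

Let $R_i(x_i,t)$ be the caloric trigonometric polynomial equal to $R_i^*$ at time $t^*$. We estimate each Fourier coefficient by (16), and use $d\le\min(M^2,k_J)$ and $dj_0=J^2$. For large $j_0$ and all $t\ge t_J$, this gives
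$$|\partial^lR_i|\le2d^{l+1}e^{2d^2/M^2}(4j_0)^{2d}e^{-2J^2}A_{J+1}\le e^{-J^2}k_J^lA_{J+1}.\tag{17}$$

### 4.5 Assembly

Write $h^{[j]}=h_\nu$ for $\nu<j\le2\nu$, and $h^{[j_0]}=h_{j_0}$. For $t\le0$, take the caloric function $h_{j_0}+f_{j_0}$.

For $j_0\le j\le J$, we pass from $h^{[j]}+f_j$ to $h^{[j+1]}+f_{j+1}$. To do so, apply Lemma 6 with $\mu=\mu_j$ on each half of $[t_j,t_{j+1}]$, with the following data.

| | $k$ | $a$ | $h$ | $f$ | $g_0$ | $g_1$ |
|---|---|---|---|---|---|---|
| first half | $k_j$ | $a_j$ | $h^{[j]}$ | $f_j$ | $0$ | $f_{j+1}$ |
| second half | $k_{j+1}$ | $a_{j+1}$ | $h^{[j+1]}$ | $f_{j+1}$ | $f_j+h^{[j]}-h^{[j+1]}$ | $0$ |

In the last step, $j=J$, make two changes. Replace $f_{J+1}$ by $f_{J+1}-R_2$ in both rows, and take $g_1=-R_1$ in the second row. For $t\ge t_{J+1}$, continue with the caloric function
$$(h_J-R_1)(x_1,t)+(f_{J+1}-R_2)(x_2,t).\tag{18}$$

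*The hypotheses of Lemma 6.* The difference $h^{[j]}-h^{[j+1]}$ is nonzero only when $j=2\nu$. Then $j$ is even, so $g_0$ depends only on $x_1$, as required.

The function $h_\nu$ is used only in steps $\nu\le j\le2\nu$. In those steps $t\ge t_\nu$, $k\ge k_\nu$ and $a\ge\varepsilon_\nu$. So (12), (13), (14) and (17) give the derivative bounds with an absolute $K$. The sign conditions follow from the monotonicity of $h_\nu$, the definition of $\Sigma_k$, and (17). Finally, $\mu/k^2\le1/(4j_0)$ is small.

We obtain two real smooth solutions on $\mathbb T^2\times\mathbb R$. One has $v=0$ and $|w|\le C\max_{j\le J}\mu_j/k_j\le CM$. The other has $w=0$ and $|v|\le C\mu_J\le CM^3$. Let $u$ denote either one.

*The Dirichlet quotient.* For $t\le0$, $u$ is a nonzero trigonometric polynomial of degree at most $\max(b,2j_0^3)$. For $t\ge0$, Lemma 6 together with (12), (13) and (17) gives
$$|u-h_{j_0}|\le Ce^{-j_0^2},\qquad|\nabla(u-h_{j_0})|\le C.$$
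Also $|\partial_1h_{j_0}|\le b$, and the mean of $h_{j_0}$ is $4^{-b}\binom{2b}{b}\ge1/(2b+1)\ge cj_0^{-2}$.

Now fix $j_0$ large enough for all the preceding requirements, and so that $Ce^{-j_0^2}$ is at most half of this mean. Then $\|\nabla u(t)\|^2\le q_0\|u(t)\|^2$ for all $t\in\mathbb R$, with $q_0$ independent of $J$.

*The order of vanishing.* By (16) and (18), $u(x,t^*)=O(|x|^{2d})$. Since $u$ is caloric near $t^*$, all its derivatives of parabolic order less than $2d$ vanish at $(0,t^*)$. The order there is thus at least
$$2d=2j_0^{-3}M^2.$$

Translate $t^*$ to $0$. The parameter $M$ can be any large power of $2$. Choosing the largest one with $CM^3\le\lambda$ gives statement 1, and the largest one with $CM\le\lambda$ gives statement 2. ∎
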